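\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\SL}{\widetilde{SL}(2;\R)}

\title[Fillings with large first Betti number]
{Cusp singularity links have strong symplectic fillings with arbitrarily large first Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kasuya and Oba: a surface singularity link
which is a $Sol^3$- or $\SL$-manifold has infinitely many strong symplectic
fillings, even up to diffeomorphism, blow-up and blow-down. Our fillings consist
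of several copies of one Liouville domain attached to a connected symplectic cap.
They are distinguished by the first Betti number, and nothing about the topology
of the cap is needed beyond its connectedness.
\end{abstract}

\maketitle

\section{Introduction}

The link of an isolated complex surface singularity carries a canonical contact
structure, and it is natural to ask how many symplectic $4$-manifolds it bounds.
A boundary component of a symplectic $4$-manifold $(X,\omega)$ is called
\emph{convex} (resp.\ \emph{concave}) if a Liouville vector field $V$, defined
near it, points outward (resp.\ inward). The form $\iota_V\omega$ then restricts
to a contact form on that component. A \emph{strong symplectic filling} of a
closed positive contact $3$-manifold $(M,\xi)$ is a compact connected symplectic
$4$-manifold whose boundary is convex and equal to $(M,\xi)$.

The answer depends on the geometry of the link. For simple and simple elliptic
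singularities, whose links are quotients of $SU(2)$ and $Nil^3$, the minimal
strong fillings fall into finitely many diffeomorphism types, by work of Ohta and
Ono \cite{OO03,OO05}. For cusp singularities and for Arnol'd's $14$ exceptional
unimodal singularities, the relevant groups are $Sol^3$ and $\SL$. Kasuya and Oba
\cite[Theorem~4.5]{KO} recently proved that every link of these two kinds has
infinitely many strong fillings, no two of which are diffeomorphic or related by
blow-ups and blow-downs.

The purpose of this paper is to give a simpler proof of their theorem. As in
\cite{KO}, we start from the Liouville domain $W=[0,1]\times M$ of Geiges
\cite{Geiges} and Mitsumatsu \cite{Mitsumatsu}. Both of its ends are convex, and
one of them is the link $(M,\xi)$. We take $n+1$ copies of $W$ and close off all
the ends but one with a single connected cap. Then $n$ of the copies are tubes
attached to the cap at both ends, so the resulting filling has $b_1\geq n$. Since
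blowing up does not change $b_1$, the theorem follows.

Let us compare this with earlier work. Liouville domains with disconnected
boundary were used to produce infinitely many fillings by Ohta and Ono
\cite{OO08} and by Li, Mak and Yasui \cite[proof of Corollary~1.6]{LMY}. The
method of \cite{LMY} and \cite{KO} is to take one copy of $W$ and to close its
unwanted end by caps with arbitrarily large $b_2^+$. Kasuya and Oba build such
caps from a Lagrangian filling of the trefoil, Weinstein $2$-handles, a
perturbation of a Lagrangian torus, and symplectic sums with elliptic surfaces.
They then bound $b_2^+$ through the signature and the other Betti numbers. A
quicker way to make $b_2^+$ large appears in Zehmisch
\cite[Proposition~6.1]{Zehmisch}, where copies of a Stein domain with $b_2^+=1$
are added before capping. Both routes need an auxiliary manifold with known
intersection form, in addition to $W$ and the existence of caps. Ours needs no
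auxiliary manifold and no intersection form.

The closest precedent for our construction is an example of Etnyre, recorded by
Albers, Bramham and Wendl \cite[Section~1.1]{ABW}. He joins two convex boundary
components by a $1$-handle and caps off the result, obtaining a closed symplectic
$4$-manifold with a non-separating contact hypersurface. That device is his; our
observation is that using it $n$ times inside a filling already proves the
theorem. We also mention that Geiges and Zehmisch \cite{GZ} distinguished fillings
by their fundamental groups in the case of unit cotangent bundles of hyperbolic
surfaces, realizing all finitely presented groups by symplectic sums.

A Stein filling of $M$ has first Betti number at most $b_1(M)$. Thus our fillings
are not Stein for large $n$, and they do not bear on the question about Stein
fillings raised in \cite{KO}.

Section~\ref{links} describes the contact structures on the links, and
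Section~\ref{domains} verifies that $W$ is a Liouville domain. Both are reviews
of known material. The main result, Theorem~\ref{main}, is proved in
Section~\ref{section main}.

\section{Singularity links and left-invariant forms}\label{links}

Let $G$ be $Sol^3$ or $\SL$. A \emph{$G$-manifold} is a quotient
$\Gamma\backslash G$ by a cocompact discrete subgroup $\Gamma$. Each of the two
groups has a basis $\alpha,\beta,\gamma$ of left-invariant $1$-forms with
\begin{equation}\label{structure}
d\alpha=\beta\wedge\gamma,\qquad d\beta=\alpha\wedge\gamma,
\end{equation}
which we write down below. We use the same letters for the induced forms on
$\Gamma\backslash G$, and orient this manifold by
$\mu=\alpha\wedge\beta\wedge\gamma$. Since $\alpha\wedge d\alpha=\mu$, the form
$\alpha$ is a positive contact form.

\subsection{The case of $Sol^3$}
This group is $\R^3$ with the product
$(x,y,z)(x',y',z')=(x+e^zx',\,y+e^{-z}y',\,z+z')$. The left-invariant forms
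\[
\alpha=\tfrac12(e^{-z}dx-e^zdy),\qquad
\beta=\tfrac12(e^{-z}dx+e^zdy),\qquad
\gamma=dz
\]
satisfy \eqref{structure}.

\subsection{The case of $\SL$}
Define $\alpha,\beta,\gamma$ by writing the left-invariant Maurer--Cartan form as
\[
\theta=\frac12\begin{pmatrix}\beta&\gamma-\alpha\\ \gamma+\alpha&-\beta\end{pmatrix}.
\]
The equation $d\theta=-\theta\wedge\theta$ amounts to \eqref{structure} together
with $d\gamma=\beta\wedge\alpha$.

\subsection{The canonical contact structure}
The only input from singularity theory is the following known description, which
is also the starting point of \cite{KO}.

\begin{theorem}\label{identification}
Suppose that the link of an isolated complex surface singularity is diffeomorphic
to a $G$-manifold, where $G=Sol^3$ or $\SL$. Then the link, with its canonical
contact structure, is contactomorphic to $(\Gamma\backslash G,\ker\alpha)$ for
some cocompact discrete subgroup $\Gamma\subset G$.
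\end{theorem}

The sources are as follows. Normalization does not change the contact link, so
the singularity may be taken normal. For $G=Sol^3$ it is then a cusp
\cite{Neumann81}, and its contact structure is identified in \cite{ENS,Kasuya}.
For $G=\SL$, every $(\Gamma\backslash G,\ker\alpha)$ is the contact link of a
Gorenstein quasihomogeneous singularity \cite{Dolgachev,Neumann83,ENS}. Any other
singularity with this link induces the same orientation, namely the one with
negative Seifert Euler number \cite{Neumann81}, and therefore the same contact
structure up to contactomorphism \cite[Theorem~1.2]{CNP}.

For a filling or a cap of a connected contact $3$-manifold, the coorientation of
the contact structure is immaterial: it is reversed on replacing $\omega$ by
$-\omega$.

\section{Liouville domains with two convex ends}\label{domains}

McDuff \cite{McDuff} discovered that a connected Liouville domain can have
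disconnected boundary. We need the following version of her example, and include
the computation.

\begin{theorem}[Geiges \cite{Geiges}, Mitsumatsu \cite{Mitsumatsu}]\label{GM}
Let $M=\Gamma\backslash G$ be as in Section~\ref{links}. Then $W=[0,1]\times M$
has an exact symplectic form for which both boundary components are convex, and
the contact structure induced on $\{1\}\times M$ is $\ker\alpha$.
\end{theorem}

\begin{proof}
Put $\lambda=t\alpha+(1-t)\beta$, where $t\in[0,1]$. By \eqref{structure},
\[
d\lambda=dt\wedge(\alpha-\beta)+\bigl(t\beta+(1-t)\alpha\bigr)\wedge\gamma,
\qquad (d\lambda)^2=2\,dt\wedge\mu .
\]
So $d\lambda$ is symplectic. Let $V$ be the Liouville vector field given by
$\iota_Vd\lambda=\lambda$. Restricting the identity
$\iota_V(d\lambda)^2=2\lambda\wedge d\lambda$ to $\{t\}\times M$, we find
\[
dt(V)=t^2-(1-t)^2=2t-1 .
\]
Hence $V$ points outward at $t=0$ and at $t=1$. Finally, $\lambda$ restricts to
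$\alpha$ at $t=1$.
\end{proof}

\section{Main theorem}\label{section main}

A \emph{symplectic cap} of a closed positive contact $3$-manifold $Y$ is a compact
symplectic $4$-manifold whose boundary is concave and equal to $Y$ as a contact
manifold. We allow $Y$ to be disconnected, and contact structures are cooriented.
We use three standard facts.

\begin{itemize}
\item[(a)] \emph{Gluing} (see \cite[Section~2]{Gay}). Let $X$ and $X'$ be compact
symplectic $4$-manifolds. Suppose that a contact manifold $Y$ is a union of convex
boundary components of $X$, and also a union of concave boundary components of
$X'$. Then $X\cup_YX'$ is symplectic, after multiplying the form on $X'$ by a
large constant and inserting a piece of the symplectization of $Y$. The other
boundary components keep their convexity or concavity and their contact
structures.

\item[(b)] \emph{One-handles} (Weinstein \cite{Weinstein}). A $1$-handle can be
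attached near any two points of the convex boundary of a symplectic $4$-manifold
so that the symplectic form extends and the modified boundary is again convex.

\item[(c)] \emph{Existence of a cap} (Etnyre--Honda \cite{EH}, Gay
\cite[Theorem~1.1]{Gay}). Every closed connected positive contact $3$-manifold has
at least one symplectic cap.
\end{itemize}

\begin{lemma}\label{connected cap}
Every nonempty closed positive contact $3$-manifold $(Y,\ker\eta)$, connected or
not, has a connected symplectic cap.
\end{lemma}

\begin{proof}
The manifold $([0,1]\times Y,\,d(e^s\eta))$ is concave at $s=0$ and convex at
$s=1$. By (b), attach $1$-handles joining one component of $\{1\}\times Y$ to each
of the others. The result is connected, and so is its convex boundary. By (c) this
boundary has a cap, which is connected once we discard any closed components. Glue
it on by (a).
\end{proof}

We can now prove the theorem of Kasuya and Oba, in a slightly sharper form.

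\begin{theorem}\label{main}
Let $(M,\xi)$ be the link of an isolated complex surface singularity with its
canonical contact structure, and assume that $M$ is a $Sol^3$-manifold or an
$\SL$-manifold. For every $n\geq1$ there is a strong symplectic filling $X_n$ of
$(M,\xi)$ with $b_1(X_n)\geq n$. In particular, $(M,\xi)$ has infinitely many
strong symplectic fillings, no two of which are diffeomorphic, homotopy
equivalent, or related by a sequence of blow-ups and blow-downs.
\end{theorem}

\begin{proof}
By Theorems~\ref{identification} and~\ref{GM}, the product $W=[0,1]\times M$ is
symplectic with two convex ends, and the end $\{1\}\times M$ is $(M,\xi)$. Take
disjoint copies $W_0,\dots,W_n$ of $W$. Let $Y$ be the union of all their boundary
components except $\{1\}\times M\subset W_0$, with the boundary orientation and
the induced contact structure. Choose a connected cap $C$ of $Y$ by
Lemma~\ref{connected cap}, and set
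\[
X_n=(W_0\sqcup\dots\sqcup W_n)\cup_Y C .
\]
This manifold is compact and connected, and by (a) it is a strong symplectic
filling of $(M,\xi)$.

For $1\leq i\leq n$, define a continuous map $f_i\colon X_n\to\R/\Z$ to be
$t \bmod 1$ on $W_i$ and $0$ elsewhere. Fix $p\in M$. For $1\leq j\leq n$, both
endpoints of the arc $[0,1]\times\{p\}\subset W_j$ lie in the connected manifold
$C$, so a path in $C$ closes this arc to a loop $c_j$. The degree of
$f_i\circ c_j$ is $\delta_{ij}$. Hence $c_1,\dots,c_n$ are linearly independent in
$H_1(X_n;\Q)$, and $b_1(X_n)\geq n$.

Pass to a subsequence along which $b_1(X_n)$ is strictly increasing. The number
$b_1$ is a homotopy invariant. It is also unchanged by a blow-up, which is
smoothly a connected sum with $\overline{\C P^2}$, and hence by a blow-down. The
last assertion follows.
\end{proof}

\begin{remark}
Fact (c) is the one deep symplectic result used above, and \cite{KO} quotes it in
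the same form. It supplies a single cap and says nothing about its topology. The
stronger assertion of \cite[Theorem~1.3]{EH} that there are infinitely many caps,
whose proof is repaired in \cite{KO}, plays no role here.
\end{remark}

\begin{remark}
Although we did not need them, the caps with large $b_2^+$ of
\cite[Theorem~4.1]{KO} can also be obtained from Lemma~\ref{connected cap}, by
essentially the argument of \cite[Proposition~6.1]{Zehmisch}. Let $P$ be the disk
cotangent bundle of a closed oriented surface of genus two; its zero section has
self-intersection $2$. Given a closed positive contact $3$-manifold $Y$, take a
connected cap of the disjoint union of $Y$ and $n$ copies of $\partial P$, and glue
in $n$ copies of $P$. This gives a connected cap of $Y$ containing $n$ disjoint
surfaces of self-intersection $2$, so it has $b_2^+\geq n$.
\end{remark}

A filling is \emph{minimal} if its interior contains no symplectic sphere of
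self-intersection $-1$.

\begin{cor}
Every link as in Theorem~\ref{main} has minimal strong symplectic fillings of
infinitely many homotopy types. This applies to all cusp singularities, to the $14$
exceptional unimodal singularities, and to the Brieskorn singularities
$x^p+y^q+z^r=0$ with $\frac1p+\frac1q+\frac1r<1$.
\end{cor}

\begin{proof}
Blowing down a symplectic $(-1)$-sphere leaves a neighborhood of the boundary
unchanged, preserves $b_1$, and lowers $b_2$ by one. So finitely many blow-downs
turn $X_n$ into a minimal filling with $b_1\geq n$. Cusp links are
$Sol^3$-manifolds, and the links of the other listed singularities are
$\SL$-manifolds \cite{Dolgachev,Milnor,Neumann83}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABW}
P.~Albers, B.~Bramham, and C.~Wendl, \emph{On non-separating contact hypersurfaces
in symplectic $4$-manifolds}, Algebr. Geom. Topol. \textbf{10} (2010), 697--737.

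\bibitem{CNP}
C.~Caubel, A.~N\'emethi, and P.~Popescu-Pampu, \emph{Milnor open books and Milnor
fillable contact $3$-manifolds}, Topology \textbf{45} (2006), 673--689.

\bibitem{Dolgachev}
I.~V. Dolgachev, \emph{On the link space of a Gorenstein quasihomogeneous surface
singularity}, Math. Ann. \textbf{265} (1983), 529--540.

\bibitem{ENS}
F.~Ehlers, W.~D. Neumann, and J.~Scherk, \emph{Links of surface singularities and
CR space forms}, Comment. Math. Helv. \textbf{62} (1987), 240--264.

\bibitem{EH}
J.~B. Etnyre and K.~Honda, \emph{On symplectic cobordisms}, Math. Ann.
\textbf{323} (2002), 31--39.

\bibitem{Gay}
D.~T. Gay, \emph{Explicit concave fillings of contact three-manifolds}, Math. Proc.
Cambridge Philos. Soc. \textbf{133} (2002), 431--441.

\bibitem{Geiges}
H.~Geiges, \emph{Examples of symplectic $4$-manifolds with disconnected boundary of
contact type}, Bull. London Math. Soc. \textbf{27} (1995), 278--280.

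\bibitem{GZ}
H.~Geiges and K.~Zehmisch, \emph{Symplectic fillings of unit cotangent bundles of
hyperbolic surfaces}, Israel J. Math. (2025); arXiv:2401.07687.

\bibitem{Kasuya}
N.~Kasuya, \emph{The canonical contact structure on the link of a cusp
singularity}, Tokyo J. Math. \textbf{37} (2014), 1--20.

\bibitem{KO}
N.~Kasuya and T.~Oba, \emph{Every cusp singularity link admits infinitely many
strong symplectic fillings}, preprint (2026), arXiv:2607.01991.

\bibitem{LMY}
T.-J. Li, C.~Y. Mak, and K.~Yasui, \emph{Calabi--Yau caps, uniruled caps and
symplectic fillings}, Proc. Lond. Math. Soc. (3) \textbf{114} (2017), 159--187.

\bibitem{McDuff}
D.~McDuff, \emph{Symplectic manifolds with contact type boundaries}, Invent. Math.
\textbf{103} (1991), 651--671.

\bibitem{Milnor}
J.~Milnor, \emph{On the $3$-dimensional Brieskorn manifolds $M(p,q,r)$}, Knots,
groups, and $3$-manifolds, Ann. of Math. Stud., vol.~84, Princeton Univ. Press,
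1975, pp.~175--225.

\bibitem{Mitsumatsu}
Y.~Mitsumatsu, \emph{Anosov flows and non-Stein symplectic manifolds}, Ann. Inst.
Fourier (Grenoble) \textbf{45} (1995), 1407--1421.

\bibitem{Neumann81}
W.~D. Neumann, \emph{A calculus for plumbing applied to the topology of complex
surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc.
\textbf{268} (1981), 299--344.

\bibitem{Neumann83}
W.~D. Neumann, \emph{Geometry of quasihomogeneous surface singularities},
Singularities, Part~2 (Arcata, 1981), Proc. Sympos. Pure Math., vol.~40, Amer.
Math. Soc., 1983, pp.~245--258.

\bibitem{OO03}
H.~Ohta and K.~Ono, \emph{Symplectic fillings of the link of simple elliptic
singularities}, J. Reine Angew. Math. \textbf{565} (2003), 183--205.

\bibitem{OO05}
H.~Ohta and K.~Ono, \emph{Simple singularities and symplectic fillings},
J. Differential Geom. \textbf{69} (2005), 1--42.

\bibitem{OO08}
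H.~Ohta and K.~Ono, \emph{Examples of isolated surface singularities whose links
have infinitely many symplectic fillings}, J. Fixed Point Theory Appl. \textbf{3}
(2008), 51--56.

\bibitem{Weinstein}
A.~Weinstein, \emph{Contact surgery and symplectic handlebodies}, Hokkaido Math. J.
\textbf{20} (1991), 241--251.

\bibitem{Zehmisch}
K.~Zehmisch, \emph{Strong fillability and the Weinstein conjecture}, preprint
(2004), arXiv:math/0405203.

\end{thebibliography}

\end{document}
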